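# Prescribed Phase Transitions for the Chase-Escape Model on 2D Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Chase-Escape, red particles spread to neighboring empty sites at rate $p$, and blue particles take over neighboring red sites at rate 1. Simulations on four two-dimensional lattices show a single critical value of $p$, and a single threshold has been conjectured to be the rule on lattices. We prove that it is not the rule among planar periodic lattices. Given two disjoint compact subsets of $(0,1)$, there is a planar, doubly periodic lattice on which red survives with probability close to one for every $p$ in the first set, and dies out almost surely for every $p$ in the second. Nothing similar happens for faster prey. On every infinite connected graph of bounded degree, red survives with probability at least $1-1/p$ when $p>1$, and at $p=1$ it reaches each site at distance $r$ with probability at least $1/(10\sqrt r)$.

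## I. Introduction

A basic question about a spatial population model is which parameter values allow its species to persist. For attractive systems such as the contact process, a monotone coupling shows that one threshold separates extinction from survival [1]. Predator-prey models usually have no such coupling, because prey that spread faster also open new routes for the predator.

Chase-Escape is one of the simplest examples. Each site of a graph is empty, red or blue. A red site colonizes each empty neighbor at rate $p$, a blue site takes over each red neighbor at rate 1, and blue is permanent. Following [5], we start with a red particle at a root $o$ and a blue particle at an auxiliary site joined to $o$ by one edge. Let $\theta_p$ be the probability of mutual survival, that is, the probability that infinitely many sites are ever red.

The model has a single threshold on regular trees [2], on Galton–Watson trees [3] and, asymptotically, on complete graphs [4]. Durrett, Junge and Tang [5] showed that on $\mathbb Z^d$ red dies out for small $p$ and can survive for $p>1$. They left open whether there is only one transition in between.

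Tang, Kordzakhia and Lalley [6] simulated the hexagonal, square, triangular and 8-directional lattices, and found single thresholds near $0.54$, $0.50$, $0.47$ and $0.41$. Kumar, Grassberger and Dhar [7] refined the square-lattice estimate to $0.49451$. In [6] it is conjectured that the behavior on trees, a monotone $\theta_p$ with one threshold, carries over to lattices.

We show that planarity and periodicity impose no such behavior. By a *planar lattice* we mean a connected simple graph, drawn in the plane without crossings, that is invariant under two independent translations and has finitely many sites and edges per period.

**Theorem 1.** *Let $K_0,K_1$ be disjoint compact subsets of $(0,1)$, and let $\varepsilon>0$. There is a rooted planar lattice on which*
$$\theta_p=0\ \text{ for all }p\in K_0,\qquad \theta_p\ge1-\varepsilon\ \text{ for all }p\in K_1 .$$

Thus a planar lattice can have arbitrarily many phase transitions, located as close as we like to prescribed points of $(0,1)$. For instance, red may survive when it is a hundred times slower than blue and die out when it is one percent slower. For $p\ge1$ there are bounds that hold on every lattice, including the four of [6].

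**Theorem 2.** *Consider any infinite connected graph of bounded degree.*

*(a) If $p>1$, then $\theta_p\ge1-1/p$.*

*(b) If $p=1$, each site at distance $r\ge1$ from the root turns red with probability at least $1/(10\sqrt r)$.*

On the half-line, (a) is an equality and (b) has the correct order. Neither theorem decides whether $\theta_p$ is monotone on the four lattices of [6], or whether their critical values are below 1.

The closest earlier results concern other models. Deijfen and Häggström [8] built graphs on which coexistence in the two-type Richardson model is not monotone, and the idea of arranging a race between two routes is taken from their work. Failures of monotonicity on suitable graphs were also found in [9,10]. The particular difficulty in Chase-Escape is that red passes its lead over blue on to its descendants. A large enough lead carries red through any finite obstacle, and on a lattice it can arrive from any direction.

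Section II constructs the model and introduces circuits, the finite graphs that will replace the edges of $\mathbb Z^2$. Section III builds circuits that control the lead of red and proves the two theorems. Section IV discusses what remains open.

## II. Methods

### A. Construction of the model from passage times

Give each directed edge $(x,y)$ two independent exponential times, $\rho(x,y)$ of rate $p$ and $\beta(x,y)$ of rate 1. Let $R(y)$ and $B(y)$ be the times at which $y$ turns red and blue, possibly infinite. As in [5], these times are determined in chronological order by
$$R(y)=\min\{R(x)+\rho(x,y):\ x\sim y,\ R(x)+\rho(x,y)<B(x)\},$$
$$B(y)=\min_{x\sim y}\{\max(B(x),R(y))+\beta(x,y)\}.$$

The minimizers are the *parent* and the *killer* of $y$. The *lifetime* of $y$ is $\ell(y)=B(y)-R(y)$. Directly from these formulas,
$$\ell(y)\le \ell(x)+\beta(x,y)-\rho(x,y)\quad\text{if $x$ is the parent of $y$},\tag{1}$$
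$$\ell(y)\ge\beta(x,y)\quad\text{if $x$ is the killer of $y$}.\tag{2}$$

### B. Circuits

A *bundle* consists of two terminals joined by $M$ internally disjoint paths of $m$ edges each. When $M=1$ we write $\mathsf P(m)$. A *circuit* is a series–parallel composition of bundles, and its terminals are called the *entry* and the *exit*.

To *run* a circuit with *input* $s>0$, make the entry red during $[0,s)$ and blue afterwards, with all other sites initially empty. The circuit *transmits* if the exit turns red. The time at which this happens is the *delay*, and the lifetime of the exit is the *output*. A *backward* run exchanges the two terminals.

Suppose a circuit is attached to a larger graph only at its terminals, and its other sites are initially empty. Suppose also that the entry turns red first and has lifetime $s$. Then the circuit follows its run with input $s$, shifted in time, until an outside neighbor changes the color of the exit. This has three consequences.

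- If the exit never turns red, that run does not transmit.
- If the parent of the exit lies in the circuit, that run transmits, and the lifetime of the exit is at most its output.
- For two circuits in series, the output of the first is the input of the second. Indeed, the second has no source of either color other than the common terminal.

Until Sec. III D, fix $K_0$, $K_1$ and $\eta>0$ with $K:=K_0\cup K_1\subset[\eta,1-\eta]$, and take $p\in K$. Constants $c,C$ depend only on these choices. Our circuits depend on an integer $n$, always assumed large. An event is *likely* if its probability tends to 1 as $n\to\infty$, uniformly in $p\in K$.

On a lattice, the input of a circuit may depend on the circuit's own passage times. For this reason, each likely event below concerns only the passage times of one circuit, and its conclusions hold for all the stated inputs simultaneously.

The *gain* $X(\Gamma)$ of a circuit $\Gamma$ is the supremum of output minus input over all transmitting runs, in either direction. It is subadditive under series composition.

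To bound the gain, add up all four passage times on all edges of a path in a bundle, and take the maximum over the paths of the bundle. Let $Q(\Gamma)$ be the sum of these maxima over the bundles of $\Gamma$. The line of parents from exit to entry uses at most one path of each bundle. Hence, by (1),
$$\text{every delay}\le Q(\Gamma),\qquad X(\Gamma)\le Q(\Gamma).\tag{3}$$

Let the *size* $|\Gamma|$ be the sum of $m+\log M$ over the bundles. Every passage time $\xi$ satisfies $\mathbb Ee^{\eta\xi/2}\le2$, so a single bundle has $\mathbb Ee^{\eta Q/2}\le M2^{4m}$. Jensen's inequality and independence give
$$\mathbb E e^{tQ(\Gamma)}\le e^{6t|\Gamma|/\eta},\qquad 0\le t\le\eta/2.\tag{4}$$

We also need a standard estimate for a single path [2,5]. Put $\gamma(p)=4p/(1+p)^2$, which increases strictly from 0 to 1 on $(0,1)$.

**Lemma 1.** *If $\mathsf P(k)$ transmits an input, it transmits every larger input. The probability that it transmits $s$ is at most $e^s\gamma(p)^k$. For $s\ge1$ this probability is at least $ck^{-2}\gamma(p)^k$.*

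*Proof.* Number the passage times along the path. Transmission means that
$$\rho_1+\dots+\rho_i<s+\beta_1+\dots+\beta_{i-1}\quad\text{for }1\le i\le k.$$
This condition is monotone in $s$. The upper bound follows from the case $i=k$ by the exponential Markov inequality with parameter $(1-p)/2$.

For the lower bound, require $\rho_1<1$. Merge the Poisson processes with spacings $\rho_2,\rho_3,\dots$ and $\beta_1,\beta_2,\dots$, calling their points red and blue. It suffices that the first $2(k-1)$ points contain $k-1$ of each color, with blue never in the majority. Each such order has probability $(\gamma(p)/4)^{k-1}$. The number of orders is a Catalan number, which is at least $4^{k-1}/(2k^2)$. ∎

## III. Results

### A. Amplifiers, wires and guards

For $m\ge n$ and $0<\tau\le1$, the *amplifier* $\mathsf A(m,\tau)$ is the bundle of $M=\lceil m!\,\tau^{-m}\rceil$ paths with $m$ edges. Red crosses it quickly along any path whose red times are small. To follow at once, blue needs a path on which both colors are fast, and such a path is unlikely to exist.

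**Lemma 2.** *With probability at least $1-Ce^{-cn}$, the amplifier is* good, *meaning that the following hold in both directions.*

*(i) The smallest total red time $T_R$ of a path lies in $[\tau/2,\,2\tau/\eta]$.*

*(ii) Attach the amplifier to any graph at its terminals, and let $\sigma$ be the first time a terminal is red. No terminal is killed from inside the amplifier before time $\sigma+\tau\sqrt m/4$.*

*(iii) Every input $s>2\tau/\eta$ is transmitted, with delay $T_R$ and output at least $\tau\sqrt m/8$.*

*(iv) Every input $s\ge Q$ has output at most $s-\eta\tau/4$.*

*Proof.* Let $T_B$ be the smallest total blue time of a path. It has the same law as $pT_R$. A sum of $m$ standard exponentials is at most $x$ with probability between $e^{-x}x^m/m!$ and $x^m/m!$. With $\alpha=\eta/4$, this gives
$$\mathbb P(T_B<(1-\alpha)\tau)\le2(1-\alpha)^m,\qquad \mathbb P(T_B>(1+\alpha)\tau)\le \exp\big(-e^{-2}(1+\alpha)^m\big).$$
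We may therefore assume that $T_B$ and $pT_R$ both lie in $[(1-\alpha)\tau,(1+\alpha)\tau]$. This gives (i), and also
$$T_R-T_B\ge\Big(\frac{1-\alpha}{1-\eta}-1-\alpha\Big)\tau\ge\frac{\eta\tau}4 .$$
If $s\ge Q$, the whole bundle is red before blue appears. The output is then $s+T_B-T_R$, which proves (iv).

For (ii), put $u=\tau\sqrt m/4$, and suppose a terminal is killed from inside by time $\sigma+u$. Blue must have crossed a whole path from the other terminal, so the $m$ blue times on that path sum to at most $u$.

All $m-1$ inner sites of this path have been red by then. An initial segment of them descends from one terminal, and the rest descend from the other. There are $m$ possible divisions, and the corresponding $m-1$ red times sum to at most $2u$. Since $p\le1$, the probability that such a path exists, in either direction, is at most
$$2Mm\,\frac{u^m}{m!}\,\frac{(2u)^{m-1}}{(m-1)!}\le 8m^{3/2}\frac{(m/8)^m}{m!}\le 8m^{3/2}(e/8)^m .$$
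Excluding this event proves (ii).

Finally, if $s>2\tau/\eta$, red crosses at time $T_R$, before any site is blue. By (ii) the output is at least $u-T_R\ge\tau\sqrt m/8$, which is (iii). ∎

The *wire* $\mathsf W(N)$ consists of $N$ copies of $\mathsf A(n,1)$ in series, called its stages. A stage is good if it is a good amplifier and has $Q\le n^2$. By Lemma 2 and (4), each stage fails to be good with probability at most $Ce^{-cn}$. The wire is good if all its stages are good. This is likely whenever $N$ is a fixed power of $n$.

A good stage with input $s$ has output at most $\max(s-\eta/4,\,2n^2)$. This follows from Lemma 2(iv) when $s\ge n^2$, and from (3) otherwise. Iterating, a good wire has the following properties in both directions.

- **(W1)** Every input $s>2/\eta$ is transmitted, with output at least $\sqrt n/8$.
- **(W2)** The output is never more than $\max(s-\eta N/4,\,2n^2)$.
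- **(W3)** Any line of red descent that crosses the wire takes time between $N/2$ and $Nn^2$.

A long wire therefore brings its input into the *standard range*
$$I=[\sqrt n/8,\ 2n^2].$$

The next circuit protects a site from attack, whatever happens elsewhere. The *guard* $\mathsf G$ consists of $\mathsf A(n,n^{-1/4})$, a single edge and another $\mathsf A(n,n^{-1/4})$, in series. It is good if both amplifiers are good, the four passage times of the middle edge lie in $(n^{-1/8},n^{1/8})$, and $Q(\mathsf G)\le n^2$. This event is likely.

**Lemma 3.** *A good guard has the following properties in both directions.*

*(i) It transmits every input $s>n^{-1/8}$. Whenever it transmits, for any input, its output is at least $n^{1/4}/8$.*

*(ii) Attach it to any graph at its terminals. A terminal whose killer lies in the guard has lifetime at least $n^{1/4}/8$.*

*Proof.* Here $\tau=n^{-1/4}$, so $2\tau/\eta<n^{-1/8}$.

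If $s>n^{-1/8}$, the first amplifier has output at least $n^{1/4}/8>n^{1/8}$, so red crosses the middle edge. Whenever red crosses that edge, (2) gives the second amplifier an input larger than $n^{-1/8}$. Lemma 2(iii) now proves (i).

For (ii), let $x$ be the terminal and $y$ the other end of its amplifier, and put $\sigma=\min(R(x),R(y))$. Lemma 2(ii) gives $B(x)\ge\sigma+n^{1/4}/4$. It is therefore enough to show that $R(x)\le\sigma+2\tau/\eta$.

This is clear if $\sigma=R(x)$, so suppose $\sigma=R(y)$. By (2), $y$ is not killed across the middle edge before time $\sigma+n^{-1/8}$. By Lemma 2(ii), it is not killed from inside the amplifier before then either. Hence red reaches $x$ by time $\sigma+T_R$, as required. ∎

### B. Gates that test the growth rate

Fix $q\in(0,1)\setminus K$. We build one circuit that opens when $p>q$ and another that opens when $p<q$.

The gate $\mathsf T(q)$ begins with a bundle of $M_q=\lceil\gamma(q)^{-n^3}\rceil$ paths, each with $n^3$ edges. This bundle is followed in series by the amplifiers $\mathsf A(n,2^{-i})$ for $i=n^4,n^4-1,\dots,1$.

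The gate $\mathsf N(q)$ has two parallel routes from its entry to a junction $j$:

- the *fuse*, which is $\mathsf T(q)$ followed by $\mathsf W(n^{11})$;
- the *main route*, which is $\mathsf W(n^{14})$ followed by $\mathsf A(n^8,1)$.

A path $\mathsf P(n^3)$ leads from $j$ to the exit. The main route is slow, but it gives red enough of a lead to cross this final path. If the fuse opens, red arrives at $j$ earlier with too small a lead, and $j$ turns blue before the main route can use it.

**Lemma 4.** *It is likely that the following hold.*

*(i) For every input in $I$, $\mathsf T(q)$ transmits if and only if $p>q$. In that case its delay is at most $n^{10}$ and its output lies in $[\sqrt n/16,\,n^{10}]$.*

*(ii) For every input in $I$, $\mathsf N(q)$ transmits if and only if $p<q$. In that case its output is at least $n^3$.*

*(iii) Run backward, $\mathsf N(q)$ transmits no input $s\le2n^2$.*

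*Proof.* (i) The paths of the first bundle do not interact before its exit turns red. So the bundle transmits exactly when one of its paths would transmit on its own. Also, $p$ is bounded away from $q$.

If $p<q$, Lemma 1 bounds the probability of transmitting some input in $I$ by
$$M_q\,e^{2n^2}\gamma(p)^{n^3}\longrightarrow0 .$$
If $p>q$, it bounds the probability of failing for some input in $I$ by
$$\exp\big(-cM_q\,n^{-6}\gamma(p)^{n^3}\big)\longrightarrow0 .$$

By (2), the output of the bundle is at least the minimum of $M_q$ standard exponentials. It is likely that this minimum exceeds $M_q^{-2}$, which is larger than $2\cdot2^{-n^4}/\eta$.

It is also likely that all $n^4$ amplifiers are good. Since $\tau\sqrt n/8>2(2\tau)/\eta$, Lemma 2(iii) applies to them one after another. The last has output at least $\sqrt n/16$. Finally, $|\mathsf T(q)|=O(n^9)$, so the upper bounds follow from (3) and (4).

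(ii) and (iii). We may assume that (i) holds in the fuse, and that the two wires and $\mathsf A(n^8,1)$ are good. By Lemma 1 we may assume that the final path transmits no input $s\le2n^2$, in either direction. This already gives (iii). By the law of large numbers we may also assume that its forward red times sum to at most $2n^3/\eta$.

Suppose $p>q$. By (i) and (W1)–(W3), the fuse on its own transmits with delay at most $n^{10}+n^{13}$ and output at most $2n^2$. Red needs time at least $n^{14}/2$ to cross the main route. The parent of $j$ therefore lies in the fuse, and $\ell(j)\le2n^2$. The final path does not transmit.

Suppose $p<q$. The fuse on its own does not transmit, but the main route does. Thus $j$ turns red at most $2/\eta$ after the entry of $\mathsf A(n^8,1)$ does. By Lemma 2(ii), $j$ is not killed from that amplifier before time $R(j)+n^4/4-2/\eta$.

For $j$ to be killed from the fuse, blue must come from the exit of $\mathsf T(q)$, which must first turn red. Since $\mathsf T(q)$ does not transmit, this requires red to travel backward from $j$ across $\mathsf W(n^{11})$. By (W3), that takes time at least $n^{11}/2$.

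Hence $\ell(j)\ge n^4/8$. Red crosses the final path before $j$ turns blue, and the output is at least $n^4/8-2n^3/\eta\ge n^3$. ∎

### C. Mutual survival and phase transitions

We now prove Theorem 1.

**The lattice.** A sufficiently small open neighborhood of $K_1$ of fixed radius is a finite union of intervals $(q_i,q_i')$. Their closures lie in $(0,1)\setminus K_0$, and their endpoints lie outside $K$. For each interval, form the series circuit
$$\mathsf G\to\mathsf W(n^{19})\to\underbrace{\mathsf T(q_i)\to\mathsf W(n^{11})\to\mathsf N(q_i')}_{\text{core}}\to\mathsf W(n^{19})\to\mathsf G ,$$
which we call a *tuned branch*. Form one further branch, the *bypass*,
$$\mathsf G\to\mathsf P(n^{17})\to\mathsf G .$$
The bypass handles inputs that are too large for a wire to bring into the standard range.

A *link* consists of all these branches in parallel. Orient the edges of $\mathbb Z^2$ east and north, and replace each by a copy of the link. We call the original sites *hubs* and take the origin as the root. A series–parallel graph can be drawn in a thin neighborhood of an edge, so the result is a planar lattice.

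The *components* of a link are its guards, its wires $\mathsf W(n^{19})$, its cores and its bypass path. Good guards and good wires were defined above.

Call a core good if its gates satisfy Lemma 4, its wire is good, and $Q\le n^{16}$. This is likely by (4), because a core has size $O(n^{15}\log n)$.

Call the bypass path good if $Q\le n^{18}/2$ and, in both directions,
$$\sum(\beta-\rho)\le-\eta n^{17}/2 .$$
This is likely because $\mathbb E(\beta-\rho)=1-1/p\le-\eta$ and the variances are bounded.

The number of components does not depend on $n$, so it is likely that all of them are good.

**Lemma 5.** *Suppose all components of a link are good.*

*(a) If $p\in K_1$, every input $s>n^{-1/8}$ is transmitted forward by at least one branch.*

*(b) If $p\in K_0$, every branch has gain at most $-\eta n^{17}/4$.*

*Proof.* First run a tuned branch forward with $s\le n^{18}$. If the first guard transmits, its output lies in $[n^{1/4}/8,\,n^{18}+n^2]$. The first wire brings this into $I$.

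By Lemma 4(i), $\mathsf T(q_i)$ then transmits exactly when $p>q_i$, and the next wire brings its output back into $I$. By Lemma 4(ii), $\mathsf N(q_i')$ then transmits exactly when $p<q_i'$. If it does, the last wire and guard transmit as well. So, given that its first guard transmits, the branch transmits exactly when $p\in(q_i,q_i')$.

Together with Lemma 3(i), this proves (a) for $s\le n^{18}$. If $s>n^{18}$, then $s$ exceeds the value of $Q$ for the bypass, so red crosses the bypass before any site is blue. This completes (a).

Now let $p\in K_0$. We have just seen that a tuned branch transmits no input $s\le n^{18}$ forward. It transmits none backward either, by (W2) and Lemma 4(iii).

For $s>n^{18}$, in either direction, the output after the first guard and wire is at most
$$\max(s+n^2-\eta n^{19}/4,\ 2n^2)\le s-n^{18}+2n^2 .$$
The remaining components add at most $n^{16}+3n^2$. Hence a tuned branch has gain at most $-n^{18}/2$. By (1) and (3), the bypass has gain at most $2n^2-\eta n^{17}/2$. ∎

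**Survival for $p\in K_1$.** Assign each guard to the hub that it touches. Assign every other component to the hub at the entry of its link. Call a hub *sound* if all the components assigned to it are good. These events depend on disjoint sets of passage times, so they are independent, and each is likely.

Let $\beta_0$ be the blue time on the auxiliary edge, and assume the likely event $\beta_0>n^{-1/8}$. The killer of a hub either lies in an adjacent guard or is the auxiliary site. By Lemma 3(ii), every sound hub that turns red has lifetime greater than $n^{-1/8}$.

Let $x$ be a sound hub that turns red, and let $y$ be a sound hub immediately east or north of it. All components of the link from $x$ to $y$ are good. If $y$ never turned red, no branch of this link would transmit the input $\ell(x)$. This contradicts Lemma 5(a), so $y$ turns red.

Red therefore occupies every oriented path of sound hubs that starts at the origin. In oriented site percolation, the probability of an infinite open path from the origin tends to 1 as the density tends to 1 [11]. Thus $\theta_p\ge1-\varepsilon$ for all $p\in K_1$ once $n$ is large.

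**Extinction for $p\in K_0$.** A rare bad link can create a large lead, which may carry red through several good links. We control this with an exponential moment. Put $t=n^{-16}$. We claim that every branch satisfies
$$\mathbb Ee^{2tX}\le C.\tag{5}$$
Gains are subadditive and the components are independent, so it is enough to check each component.

- For guards and cores, (5) follows from (3) and (4), since their sizes are at most $n^{16}$.

- For the bypass path, (1) bounds $X$ by the larger of the two sums $\sum(\beta-\rho)$, one for each direction. For large $n$,
$$\mathbb Ee^{2t(\beta-\rho)}=\frac{p}{(1-2t)(p+2t)}\le1,$$
so $\mathbb Ee^{2tX}\le2$.

- In $\mathsf W(n^{19})$, a good stage has output at most the larger of its input and $2n^2$. Any stage adds at most its own value $Q_i$. Hence
$$X\le2n^2+\sum_iQ_i\mathbf 1\{\text{stage $i$ is not good}\}.$$
By (4) and the Cauchy–Schwarz inequality, $\mathbb Ee^{2tX}\le e^{4tn^2}(1+Ce^{-cn})^{n^{19}}\le C$.

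This proves (5). Lemma 5(b) and another application of Cauchy–Schwarz give, uniformly in $p\in K_0$,
$$\mathbb Ee^{tX}\le e^{-\eta n/4}+C\,\mathbb P(\text{some component is not good})^{1/2}\longrightarrow0 .$$
Choose $n$ so large that the sum of $\mathbb Ee^{tX}$ over the branches of a link is at most $1/4$.

Suppose infinitely many sites turn red. Since links are finite, there are lines of descent from the root that pass through arbitrarily many hubs. The successive hubs $o=x_0,x_1,\dots,x_k$ on such a line form a self-avoiding path in $\mathbb Z^2$.

Let $X_i$ be the gain of the branch used from $x_{i-1}$ to $x_i$. By Sec. II B, $\ell(x_i)\le\ell(x_{i-1})+X_i$. Since $\ell(o)\le\beta_0$, we get
$$0<\ell(x_k)\le\beta_0+X_1+\dots+X_k.\tag{6}$$

For a fixed path and a fixed choice of branches, the variables on the right are independent. Apply Markov's inequality and sum over all paths and branches. Given $\beta_0$, the probability that (6) holds for some choice is at most
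$$4\cdot3^{k-1}\cdot4^{-k}\,e^{t\beta_0},$$
which tends to 0 as $k\to\infty$. Hence $\theta_p=0$.

One value of $n$ works for all $p\in K_0\cup K_1$, and Theorem 1 is proved. ∎

### D. Equal or faster prey on an arbitrary lattice

We prove Theorem 2 by measuring the lead of red with expected first-passage times. The first-step identity (7) below, and the martingale it defines for one-type growth, appear in Aldous [12]. We apply it to the blue set and to the occupied set at the same time.

Fix a nonempty target set $Z$ that contains neither the root nor the auxiliary site. Put independent standard exponential weights on the edges, including the auxiliary edge. Let $T(A)$ be the first-passage time from a set $A$ to $Z$, and define
$$h(A)=\mathbb ET(A),\qquad \Delta_v(A)=h(A)-h(A\cup\{v\})=\mathbb E\big(T(A)-T(\{v\})\big)^+ .$$
The last expression shows that $\Delta_v(A)$ is nonnegative and decreases as $A$ grows.

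For finite nonempty $A$ disjoint from $Z$, conditioning on the first edge crossed out of $A$ gives
$$\sum_{x\in A,\ v\notin A,\ x\sim v}\Delta_v(A)=1.\tag{7}$$
In particular, every term of this sum lies in $[0,1]$.

Let $\mathcal A_t$ be the occupied set and $\mathcal B_t$ the blue set in Chase-Escape, stopped when red reaches $Z$. Define the lead
$$D_t=h(\mathcal B_t)-h(\mathcal A_t)\ge0 .$$
Every path from the auxiliary site begins with the auxiliary edge, so $D_0=1$. When $v$ turns red, $D$ rises by $\Delta_v(\mathcal A)$. When $v$ turns blue, $D$ falls by $\Delta_v(\mathcal B)$.

Let $a$ be the sum of $\Delta_v(\mathcal A)$ over the edges from a red site to an empty site $v$. Let $b$ be the sum of $\Delta_v(\mathcal B)$ over the edges from a blue site to a red site $v$. The remaining boundary edges of both $\mathcal A$ and $\mathcal B$ are the blue–empty edges. So (7) gives
$$a=1-\sum_{\text{blue–empty}}\Delta_v(\mathcal A)\ \ge\ 1-\sum_{\text{blue–empty}}\Delta_v(\mathcal B)=b.\tag{8}$$

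Let $F$ be the event that red never reaches $Z$. Every red site eventually turns blue, so on $F$ the sets $\mathcal A_t$ and $\mathcal B_t$ increase to the same limit. By dominated convergence,
$$D_t\to0\quad\text{on }F.\tag{9}$$
We will also use the convexity bound $e^{x\Delta}-1\le\Delta(e^x-1)$, valid for real $x$ and $0\le\Delta\le1$.

*Proof of Theorem 2(a).* Let $p>1$. By (8), the generator applied to $p^{-D}$ is at most
$$p^{-D}\big[p\,a\,(p^{-1}-1)+b\,(p-1)\big]=p^{-D}(p-1)(b-a)\le0 .$$
So $p^{-D_t}$ is a bounded supermartingale, and (9) gives $\mathbb P(F)\le1/p$. Now let $Z$ be the set of sites of the graph at distance $r$ from the root, and let $r\to\infty$. ∎

*Proof of Theorem 2(b).* Let $p=1$ and $Z=\{z\}$, where $z$ is at distance $r$ from the root. Then $h(\mathcal A_t)\le r$ for all $t$. Put $\kappa=1/(4\sqrt r)$ and
$$U_t=\exp\big(-\kappa D_t+2\kappa^2h(\mathcal A_t)\big).$$
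Since $\kappa\le1/4$, we have $e^{\kappa}+e^{-\kappa-2\kappa^2}\le2$. The generator applied to $U$ is therefore at most
$$U\big[a(e^{-\kappa-2\kappa^2}-1)+b(e^{\kappa}-1)\big]\le0 .$$

So $U$ is a bounded supermartingale, and by (9) its limit on $F$ is at least 1. From any state with $D\ge4\sqrt r$, the conditional probability of $F$ is thus at most $e^{-1+1/8}<1/2$.

Let $\zeta$ be the first time at which red reaches $z$ or $D\ge4\sqrt r$. By (8), $D_{t\wedge\zeta}$ is a submartingale. It is bounded by $4\sqrt r+1$, and by (9) it tends to 0 on $\{\zeta=\infty\}$. Hence
$$1=D_0\le(4\sqrt r+1)\,\mathbb P(\zeta<\infty).$$
By the strong Markov property, red reaches $z$ with probability at least
$$\frac1{2(4\sqrt r+1)}\ge\frac1{10\sqrt r}.\qquad\blacksquare$$

## IV. Concluding Remarks

For $p\ge1$, the half-line is the worst graph for red, exactly in Theorem 2(a) and up to a constant in Theorem 2(b). On each of the four lattices of [6], the expected number of sites within distance $r$ that turn red at $p=1$ is at least $cr^{3/2}$. In particular the mean cluster size there is infinite.

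For $p<1$, Theorem 1 shows that planarity and periodicity determine neither the location nor the number of the transitions. A proof of a single threshold for the square lattice must therefore use some further property of that lattice.

The lattices constructed here have very large, though bounded, degree, and they are not vertex-transitive. The theorem also says nothing about values of $p$ outside $K_0\cup K_1$. It does not conflict with the simulations of [6,7], and it leaves open whether $\theta_p$ is monotone on every transitive graph.

## References

[1] T. M. Liggett, *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes* (Springer, 1999).

[2] G. Kordzakhia, The escape model on a homogeneous tree, Electron. Commun. Probab. **10**, 113 (2005).

[3] C. Bordenave, Extinction probability and total progeny of predator-prey dynamics on infinite trees, Electron. J. Probab. **19**, no. 20 (2014).

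[4] I. Kortchemski, A predator-prey SIR type dynamics on large complete graphs with three phase transitions, Stochastic Process. Appl. **125**, 886 (2015).

[5] R. Durrett, M. Junge and S. Tang, Coexistence in chase-escape, Electron. Commun. Probab. **25**, no. 22 (2020).

[6] S. Tang, G. Kordzakhia and S. P. Lalley, Phase transition for the chase-escape model on 2D lattices, arXiv:1807.08387.

[7] A. Kumar, P. Grassberger and D. Dhar, Chase-escape percolation on the 2D square lattice, arXiv:2010.05310.

[8] M. Deijfen and O. Häggström, Nonmonotonic coexistence regions for the two-type Richardson model on graphs, Electron. J. Probab. **11**, 331 (2006).

[9] E. Candellero and A. Stauffer, First passage percolation in hostile environment is not monotone, Electron. J. Probab. **29** (2024).

[10] S. A. Bethuelsen, E. Broman and S. Modée, The Zombie Infection Model, arXiv:2607.29409.

[11] R. Durrett, Oriented percolation in two dimensions, Ann. Probab. **12**, 999 (1984).

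[12] D. J. Aldous, Weak concentration for first passage percolation times on graphs and general increasing set-valued processes, ALEA **13**, 925 (2016).
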